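\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZF}{{\mathrm{ZF}}}
\newcommand{\TD}{{\mathrm{TD}}}
\newcommand{\AD}{{\mathrm{AD}}}
\newcommand{\OD}{{\mathrm{OD}}}
\newcommand{\CCR}{{\mathrm{CC}_{\mathbb{R}}}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}
\title{A short proof that $\TD$ implies $\CCR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peng and Yu that, over $\ZF$,
countable choice for sets of reals ($\CCR$) follows from Turing determinacy
($\TD$). It uses ordinal definability, one finite extension argument, and
two instances of $\TD$.
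\end{abstract}
\maketitle

\section{Introduction}

For reals $x$ and $y$, we write $x\leq_T y$ when $x$ is recursive in $y$.
The {\em upper cone} with base $b$ is the set $\{x\mid x\geq_T b\}$. A set
of reals is {\em Turing invariant} if it is a union of Turing degrees, and
a function on the reals is Turing invariant if it is constant on each degree.

\begin{definition}
$\TD$ is the statement that every Turing invariant set of reals contains an
upper cone or is disjoint from one.
\end{definition}

This principle comes from the axiom of determinacy, $\AD$.

\begin{theorem}[Martin \cite{Martin68}]
$\ZF+\AD$ proves $\TD$.
\end{theorem}

\begin{definition}
$\CCR$ is the statement that every sequence
$\langle A_n\mid n\in\omega\rangle$ of nonempty sets of reals has a choice
function.
\end{definition}

A simple game shows that this much choice is also a consequence of $\AD$.

\begin{theorem}[Mycielski \cite{Myc64}]
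$\ZF+\AD$ proves $\CCR$.
\end{theorem}

Peng and Yu \cite{PY21} showed that $\TD$ is already enough; see
\cite{PWY} for applications. Theirs is the only earlier proof that we know.
From a counterexample to $\CCR$ they define a function $f$ from the degrees
to the infinite subsets of $\omega$. They prove that $f$ takes only
countably many values on some upper cone, and contradict $\TD$ with a set
that splits all of these values. Most of the work lies in the countability.
For it they use a perfect set of minimal covers with controlled double
jumps, prove that a countable union of countable sets of reals is countable,
and then prove that every function from degrees to reals is unchanged, on an
upper cone, by any given increasing operation on the degrees.

The proof below needs none of these intermediate results. The new idea is to
ask which of the sets $A_n$ have a member that is {\em ordinal definable}
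from $x$ and the given sequence, instead of a member recursive in $x$. The
resulting function $f$ satisfies
\[
f(x)=f(x')=f(x\oplus f(x))
\]
for every real $x$, directly from its definition and with no determinacy.
A finite extension argument and two instances of $\TD$ then finish the proof.

Several ideas are taken from \cite{PY21}: the form of the function $f$, the
passage from $x$ to $x\oplus f(x)$, the use of jump inversion, and the
splitting set. Our jump inversion, Lemma \ref{lemma: inversion}, is not new
either. It is a relative of Friedberg's theorem \cite{Fried57}, and a special
case of a result of Downey, Greenberg, Harrison-Trainor, Patey and Turetsky
\cite{DGHPT}, who force with limit approximations in the same way. We prove
it in full.

\bigskip

The background needed is the definition of ordinal definability with its
first properties \cite[Chapter 13]{Jech03}, and recursion theory up to the
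limit lemma \cite{Ler83}.

\section{The main theorem}

We work in $\ZF$. Reals are subsets of $\omega$, identified with their
characteristic functions. The join of $x$ and $y$ is $x\oplus y$, and the
Turing jump of $x$ is $x'$.

\begin{theorem}[Peng and Yu \cite{PY21}]\label{main}
$\ZF+\TD$ proves $\CCR$.
\end{theorem}

We prepare three lemmas, none of which assumes $\TD$. Call $a\subseteq\omega$
{\em $x$-immune} if no infinite subset of $a$ is recursively enumerable
(r.e.) in $x$. The first lemma is the classical construction of a bi-immune
set.

\begin{lemma}\label{lemma: split}
For every real $b$ there is a set $a\subseteq\omega$ such that $a$ and
$\omega\setminus a$ are both $b$-immune.
\end{lemma}
\begin{proof}
List the infinite sets r.e.\ in $b$ as $V_0,V_1,\dots$, in order of their
indices. Define $m_0<n_0<m_1<n_1<\cdots$ with $m_i,n_i\in V_i$, taking the
least possible number each time. Put $a=\{m_i\mid i\in\omega\}$. Then every
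$V_i$ meets both $a$ and $\omega\setminus a$.
\end{proof}

The second lemma says that any real can be coded into a jump without
destroying immunity.

\begin{lemma}\label{lemma: inversion}
Suppose that $a$ is $b$-immune. For every real $y$ there is a real
$x\geq_T b$ such that $y\leq_T x'$ and $a$ is $x$-immune.
\end{lemma}
\begin{proof}
We build an infinite sequence $g$ of binary strings that converges to $y$,
and take $x=b\oplus g$, where $g$ is coded recursively as a real. Write
$W_e^{b,g}$ for the set enumerated by the $e$-th machine with oracles $b$ and
$g$. For a finite sequence $\tau$ of binary strings, $W_e^{b,\tau}$ is defined
in the same way, using only computations whose queries to the second oracle
lie in the domain of $\tau$. Fix an enumeration of all such finite sequences.

Let $\sigma_0$ be empty. Given $\sigma_e$, let $T_e$ be the set of finite
sequences that properly extend $\sigma_e$ and whose new terms all begin with
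$y\uh e$. The set $T_e$ is recursive, since $\sigma_e$ and $y\uh e$ are
finite. Let $\sigma_{e+1}$ be the first $\tau\in T_e$ with
$W_e^{b,\tau}\not\subseteq a$, if there is one, and otherwise the first
member of $T_e$. Put $g=\bigcup_e\sigma_e$.

Every term of $g$ after $\sigma_e$ begins with $y\uh e$. So $g$ converges to
$y$, and $y\leq_T x'$ by the limit lemma. For the same reason, every initial
segment of $g$ longer than $\sigma_e$ belongs to $T_e$. Hence
\[
W_e^{b,\sigma_{e+1}}\subseteq W_e^{b,g}\subseteq
\bigcup_{\tau\in T_e}W_e^{b,\tau}.
\]
Suppose that $W_e^{b,g}\subseteq a$. Then $W_e^{b,\sigma_{e+1}}\subseteq a$,
so by the choice of $\sigma_{e+1}$, the whole union on the right is contained
in $a$. This union is r.e.\ in $b$, so it is finite. Therefore $W_e^{b,g}$ is
finite, and $a$ is $x$-immune.
\end{proof}

For a set $p$ and a real $x$, let $\OD(p,x)$ be the class of sets definable
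from $p$, $x$ and finitely many ordinals. We use the following basic facts,
which are theorems of $\ZF$ (see \cite{MS71} or \cite[Chapter 13]{Jech03}):
\begin{itemize}
\item the relation $z\in\OD(p,x)$ is expressed by a single formula in $z$,
$p$ and $x$;
\item $\OD(p,x)$ has a well-ordering definable from $p$ and $x$;
\item a set definable from finitely many members of $\OD(p,x)$ is itself in
$\OD(p,x)$.
\end{itemize}

\begin{lemma}\label{lemma: function}
If $\CCR$ fails, then there is a Turing invariant function $h:\R\to\omega$
such that the sets
\[
f(x)=\{h(z)\mid z\geq_T x\}
\]
have the following properties for every real $x$:
\begin{itemize}
\item[(1)] $f(x)$ is infinite;
\item[(2)] $f(x')=f(x)$ and $f(x\oplus f(x))=f(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A=\langle A_n\mid n\in\omega\rangle$ be a sequence of nonempty sets of
reals with no choice function, and put $M_x=\R\cap\OD(A,x)$. Note that
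$M_w\subseteq M_x$ whenever $w\in M_x$, and in particular whenever
$w\leq_T x$. The set $M_x$ cannot meet every $A_n$, since a well-ordering of
$M_x$ would then give a choice function. So we may define
\[
h(x)=\min\{n\mid A_n\cap M_x=\emptyset\}.
\]
This function is Turing invariant and is definable from $A$.

(1) Given $k$, pick finitely many reals $z_0\in A_0,\dots,z_k\in A_k$. Then
$h(x\oplus z_0\oplus\cdots\oplus z_k)$ is a member of $f(x)$ greater than $k$.

(2) Let $w$ be either $x'$ or $x\oplus f(x)$. Since $w\geq_T x$, we have
$f(w)\subseteq f(x)$. In both cases $w$ is definable from $A$ and $x$, so
$w\in M_x$. Thus for every $z\geq_T x$ we have $w\in M_z$, hence
$M_{z\oplus w}=M_z$, and hence $h(z)=h(z\oplus w)\in f(w)$. So
$f(x)\subseteq f(w)$.
\end{proof}

The theorem follows by combining the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\TD$ holds and $\CCR$ fails, and take $h$ and $f$ from Lemma
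\ref{lemma: function}. By its definition, $f$ is Turing invariant, and
$u\leq_T v$ implies $f(v)\subseteq f(u)$.

The set $\{x\mid f(x)\leq_T x\}$ is Turing invariant. By (2), it contains
$x\oplus f(x)$ for every $x$, so it meets every upper cone. By $\TD$, there is
a real $b$ such that
\begin{equation}\tag{$*$}\label{eq: below}
f(x)\leq_T x\quad\text{for all }x\geq_T b.
\end{equation}

By Lemma \ref{lemma: split}, fix $a$ such that $a$ and $\omega\setminus a$ are
$b$-immune. Applying $\TD$ to $\{z\mid h(z)\in a\}$, we get a real $y$ with
$f(y)\subseteq a$ or $f(y)\subseteq\omega\setminus a$. By symmetry, we may
assume that $f(y)\subseteq a$.

Lemma \ref{lemma: inversion} gives a real $x\geq_T b$ such that $y\leq_T x'$
and $a$ is $x$-immune. By (2),
\[
f(x)=f(x')\subseteq f(y)\subseteq a.
\]
But $f(x)$ is infinite by (1), and recursive in $x$ by \eqref{eq: below}. This
contradicts the $x$-immunity of $a$.
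\end{proof}

\end{document}
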